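# Regular expanders and large strongly regular graphs are class 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for large $d$, every $d$-regular graph of even order with edge expansion at least $d^{3/4}\log d$ has a 1-factorization. In particular, it suffices that the second largest eigenvalue is at most $d-2d^{3/4}\log d$. Nothing is assumed about the least eigenvalue or about the order in relation to $d$. It follows that all but finitely many connected strongly regular graphs of even order are class 1. This proves a conjecture of Cioabă, Guo and Haemers for all sufficiently large orders.

## 1. Introduction

Graphs are finite and simple, and logarithms are natural. A $d$-regular graph is *class 1* if its chromatic index is $d$. Equivalently, it has a *1-factorization*, a partition of its edges into perfect matchings. We write $d=\theta_1\ge\theta_2\ge\dots\ge\theta_n$ for its adjacency eigenvalues.

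### Previous results

Cioabă, Guo and Haemers [5] conjectured that every connected strongly regular graph of even order, other than the Petersen graph, is class 1. They proved this for sufficiently large graphs that are neither block graphs of Steiner 2-designs nor complements of such graphs.

Their proof uses a theorem of Ferber and Jain [9]: for fixed $c>0$ and large $d$, a $d$-regular graph of even order is class 1 if $\max(\theta_2,-\theta_n)\le d^{1-c}$. Ferber, Frederickson, Mao, Yepremyan and Zhu [7] weakened the hypothesis to
$$\max(\theta_2,-\theta_n)\le d/12 .$$
To our knowledge this is the best spectral condition known. More is known when the degree is linear in the order: see Kühn and Osthus [11] for robust expanders, and [13] for degrees above roughly $n/5$.

These results leave infinitely many strongly regular graphs open. The block graph of a large Steiner 2-design with fixed block size $\kappa$ has $d=\Theta(\sqrt n)$ and $\theta_2=d/\kappa-\kappa$, so none of them applies when $\kappa\le 11$. Alspach [1] settled $\kappa=2$. The case $\kappa=3$, that of Steiner triple systems, is a conjecture of Darijani, Pike and Poulin [6].

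### New results

Let $\partial_G(S)$ be the number of edges of $G$ with exactly one end in $S$. Call $G$ a *$g$-expander* if $\partial_G(S)\ge g|S|$ whenever $|S|\le |V(G)|/2$.

**Theorem 1.** *There is an absolute constant $d^*$ such that, for $d\ge d^*$, every $d$-regular $(d^{3/4}\log d)$-expander of even order is class 1.*

Every $d$-regular graph is a $\frac12(d-\theta_2)$-expander, by the easy half of Cheeger's inequality. This gives the following.

**Corollary 2.** *For $d\ge d^*$, every $d$-regular graph of even order with $\theta_2\le d-2d^{3/4}\log d$ is class 1.*

Thus the constant $1/12$ in [7] becomes $1-o(1)$, and the condition on $\theta_n$ disappears.

**Theorem 3.** *Every connected strongly regular graph of sufficiently large even order is class 1. More generally, let $G$ be a connected $d$-regular graph of even order, with $d\ge d^*$, that is distance-regular or edge-transitive. If its diameter is at most $d^{1/4}/(2\log d)$, then $G$ is class 1.*

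So the conjectures of [5] and [6] each have at most finitely many counterexamples. We do not settle the remaining finite range, and we do not compute $d^*$.

### Method

The outline comes from [9] and [7]. We remove regular bipartite subgraphs until a sparse regular graph remains. We then split that graph into thin matchings and extend them to perfect matchings using one of the bipartite subgraphs. We apply the local lemma to connected sets, as in Frieze and Molloy [10] and Bilu and Linial [3].

Two further ingredients are needed.

1. We show that weak edge expansion survives a suitable halving of the vertex set, with no dependence on $n$. Related sampling results, for degree at least polylogarithmic in $n$, appear in [4, 8, 12].
2. A nearly bipartite expander with unequal sides need not have a spanning regular bipartite subgraph that expands. We therefore use bipartite graphs made of two expanders joined by possibly very few edges, and control exactly how perfect matchings use the joining edges.

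## 2. Notation and two tools

Until Section 6, $G$ is a graph as in Theorem 1, with vertex set $V$ and even order $n$. Asymptotic notation refers to $d\to\infty$ and is uniform in everything else, including $n$. When a lemma has asymptotic hypotheses, the constants in its conclusion depend only on those in its hypotheses. Put
$$L=\log d,\qquad \gamma=d^{-1/4}L,\qquad t=\lceil d^{1/2}L\rceil,\qquad \varepsilon=1/\lceil d^{1/4}L^{-1/2}\rceil .$$
Then $G$ is a $\gamma d$-expander, and
$$\varepsilon=o(\gamma),\qquad t/\varepsilon=O(\varepsilon d),\qquad \varepsilon d=o(d^{0.9}).$$

We use König's theorem that a bipartite graph of maximum degree $\Delta$ is $\Delta$-edge-colourable. We also use two elementary facts.

* If vertices and edges are deleted from a $g$-expander, and each remaining vertex loses at most $g'$ edges, then the result is a $(g-g')$-expander.
* In a graph of maximum degree at most $\Delta$, where $\Delta\ge1$, each vertex lies in at most $(e\Delta)^s$ connected sets of size $s$.

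**Lemma 4.** *Consider finitely many bad events determined by independent random variables, each event having a positive integer size. Suppose that an event of size $s$ depends on at most $d^5s$ variables and has probability at most $d^{-20s}$. Suppose also that each variable affects at most $d^{5s}$ events of size $s$. Then with positive probability no bad event occurs.*

*Proof.* Apply the asymmetric Lovász local lemma, with parameter $z_E=d^{-15s}$ for an event $E$ of size $s$. The parameters of the events affected by one variable sum to at most $2d^{-10}$. So the product of $1-z_{E'}$ over the events $E'$ sharing a variable with $E$ is at least $\exp(-4d^{-5}s)\ge d^{-5s}$, as required. ∎

Events have size 1 unless stated otherwise.

Fix a partition $V=X\cup Y$ and put $\delta=(|X|-|Y|)/2$, which is an integer. For an edge weighting $x$, let $x(v)$ be the total weight at $v$. Let $b(x)$ be the total weight inside $X$ minus the total weight inside $Y$. We identify graphs and edge sets with their indicator weightings. Clearly
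$$\sum_{v\in X}x(v)-\sum_{v\in Y}x(v)=2b(x). \tag{1}$$
In particular, $b(K)=k\delta$ for every $k$-regular graph $K$ on $V$.

A *splitting* consists of partitions $X=X_1\cup X_2$ and $Y=Y_1\cup Y_2$. Given a splitting, put
$$A=X_1\cup Y_2,\qquad B=X_2\cup Y_1,\qquad U_i=X_i\cup Y_i\quad(i=1,2).$$
An edge between $A$ and $B$ is of one of three kinds:

* a *core edge*, between $X_i$ and $Y_i$ for some $i$;
* an *$X$-link*, between $X_1$ and $X_2$;
* a *$Y$-link*, between $Y_1$ and $Y_2$.

A *connector* is an edge between $X$ and $Y$ that lies inside $A$ or inside $B$. We write $J[P,Q]$ for the bipartite subgraph of $J$ between disjoint sets $P$ and $Q$.

**Lemma 5.** *Fix a splitting, and let $W\subseteq V$ satisfy $|W\cap A|=|W\cap B|$. Let $J$ be a graph on $W$ whose edges all join $A$ to $B$, such that both graphs $J[W\cap U_i]$ are $g$-expanders, where $g>0$. Let $x$ be an edge weighting of $J$ with*
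$$|x(v)-k|\le\eta\quad(v\in W),\qquad b(x)=\tfrac k2\big(|W\cap X|-|W\cap Y|\big).$$
*Then, by changing only the weights of core edges, each by at most $\eta/g$, we can make the total weight at every vertex exactly $k$.*

*Proof.* Put $f(v)=k-x(v)$ and $f(S)=\sum_{v\in S\cap W}f(v)$. We have $f(A)=f(B)$, and (1) gives $f(X)=f(Y)$. Adding and subtracting these equations yields $f(X_i)=f(Y_i)$ for $i=1,2$.

In $J[W\cap U_i]$, prescribe net outflow $f(v)$ at vertices of $X_i$ and $-f(v)$ at vertices of $Y_i$. These numbers sum to zero. Hence their sum over any $S\subseteq W\cap U_i$ has absolute value at most
$$\eta\min\{|S|,|(W\cap U_i)\setminus S|\}\le(\eta/g)\,\partial_{J[W\cap U_i]}(S).$$
By the max-flow min-cut theorem, there is such a flow carrying at most $\eta/g$ on each edge. Add to the weight of each core edge the net flow from its end in $X$ to its end in $Y$. ∎

## 3. Extracting a regular bipartite subgraph

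In this section $t/8\le D\le d$ and $\xi=L/\sqrt D$. Note that $\xi=o(\gamma)$.

Let $J$ be a spanning subgraph of $G$ of maximum degree at most $2D$. Put $J^\circ=J[X,Y]$ and $m=e_J(X)+e_J(Y)$. Let $\rho(w)$ be the degree of $w$ in $J^\circ$, and let $\rho_S(w)$ be the number of its $J^\circ$-neighbours in $S$.

**Lemma 6.** *There is $\sigma:V\to\{1,-1\}$ with $\sum_v\sigma(v)=0$ and the following properties.*

*(a) For every vertex $v$, each of the following is $O(\xi D)$:*
$$\sum_{w\in N_J(v)\cap X}\sigma(w),\qquad \sum_{w\in N_J(v)\cap Y}\sigma(w),\qquad \frac1D\sum_{w\in N_{J^\circ}(v)}\sigma(w)\rho(w).$$

*(b) For every $S\subseteq V$, we have $\sum_w\sigma(w)\rho_S(w)^2=O(\xi D^2|S|)$.*

*(c) The sum of $\sigma(u)\sigma(v)$ over the edges $uv$ of $J[X]$ is $O(\xi(m+D))$, and likewise for $J[Y]$.*

*Proof.* Partition $V$ into pairs so that at most $m/(n-1)\le\xi m$ pairs are edges of $J[X]\cup J[Y]$. This is possible by averaging over all pairings. Independently for each pair, give its two vertices opposite signs uniformly at random. For nonnegative numbers $c_w$ and $s\ge1$, Hoeffding's inequality gives
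$$\Pr\left(\Big|\sum_w\sigma(w)c_w\Big|>L\Big(s\sum_wc_w^2\Big)^{1/2}\right)\le2e^{-L^2s/2}\le d^{-20s}. \tag{2}$$
We define three families of bad events.

First, for each sum in (a), take the event in (2) with $s=1$. If it does not occur, the sum is $O(L\sqrt D)=O(\xi D)$.

Second, let $\Gamma$ be the graph joining two vertices when they have a common $J^\circ$-neighbour. Its maximum degree is at most $d^2$. For each $\Gamma$-connected set $T$, take the event in (2) with $c_w=\rho_T(w)^2$ and $s=|T|$, and give it size $|T|$.

Third, partition the edges of $J[X]$ that are not pairs into at most $m/D+1$ groups of at most $\lceil D\rceil$ edges. Do the same for $J[Y]$. For each group, $f=\sum_{uv}\sigma(u)\sigma(v)$ is a homogeneous multilinear quadratic in independent uniform signs. Each monomial arises from at most four edges, so $\|f\|_2^2\le4\lceil D\rceil$. Bonami's inequality [2] states that such a polynomial satisfies $\|f\|_p\le(p-1)\|f\|_2$ for $p\ge2$. Take $p=20L$. By Markov's inequality, the bad event $|f|>ep\|f\|_2$ has probability at most $e^{-p}=d^{-20}$. If it does not occur, then $f=O(\xi D)$.

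An event of size $s$ depends on $O(ds)$ pairs, and each pair affects $O(d(ed^2)^s)$ events of size $s$. By Lemma 4 we can fix $\sigma$ avoiding all bad events. This gives (a), and summing over the groups gives (c).

For $\Gamma$-connected $T$, the AM–GM inequality gives
$$\Big|\sum_w\sigma(w)\rho_T(w)^2\Big|\le\xi\Big(D|T|+\sum_w\rho_T(w)^4\Big). \tag{3}$$
For arbitrary $T$, each $w$ has $J^\circ$-neighbours in at most one component of $\Gamma[T]$. Summing over components shows that (3) holds for every $T\subseteq V$.

Now fix $S$, and form $T$ by keeping each element of $S$ independently with probability $1/D$. Then $\rho_T(w)$ is binomial with mean $\rho_S(w)/D\le2$, so its fourth moment is $O(\rho_S(w)/D)$. Since $\sum_w\rho_S(w)\le2D|S|$, taking expectations in (3) gives
$$\frac1{D^2}\sum_w\sigma(w)\rho_S(w)^2+\frac1D\Big(1-\frac1D\Big)\sum_w\sigma(w)\rho_S(w)=O(\xi|S|).$$
The second sum equals $\sum_{v\in S}\sum_{w\in N_{J^\circ}(v)}\sigma(w)$, which is $O(\xi D|S|)$ by (a). This proves (b). ∎

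Property (b) is useful because expansion can be tested by a quadratic expression.

**Lemma 7.** *Let $K$ be a bipartite graph with sides $P,Q$ and all degrees $\Theta(D)$. For $S\subseteq P$, put*
$$\Phi_K(S)=\sum_{w\in Q}|N_K(w)\cap S|\cdot|N_K(w)\setminus S|.$$
*Then $K$ is an $\Omega(\gamma D)$-expander if and only if $\Phi_K(S)=\Omega(\gamma D^2|S|)$ for all $S\subseteq P$ with $|S|\le|P|/2$.*

*Proof.* Optimizing separately at each $w\in Q$, we have
$$\min_{T\subseteq Q}\partial_K(S\cup T)=\sum_{w\in Q}\min\{|N_K(w)\cap S|,|N_K(w)\setminus S|\}=\Theta(\Phi_K(S)/D).$$
If $|S|\le|P|/2$, then both $S\cup T$ and its complement have at least $|S|$ vertices. This proves the forward implication.

Conversely, take any cut, and let $S\cup T$ be a side of it with $S\subseteq P$, $T\subseteq Q$ and $|S|\le|P|/2$. Then $\partial_K(S\cup T)=\Omega(\gamma D|S|)$. If the degrees lie in $[cD,CD]$, then also $\partial_K(S\cup T)\ge cD|T|-CD|S|$. Use the first bound when $|T|\le2C|S|/c$, and the second otherwise. In both cases $\partial_K(S\cup T)=\Omega(\gamma D|S\cup T|)$. ∎

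**Lemma 8 (extraction).** *Suppose that*

1. *all degrees of $J$ are $D+O(\xi D)$;*
2. *$J^\circ$ is an $\Omega(\gamma D)$-expander of minimum degree $\Omega(D)$;*
3. *$b(J)=D\delta+O(\xi(m+D))$.*

*Then there is a splitting with the following properties.*

*(a) For all $v$ and $i$, we have $|N_J(v)\cap X_i|=\frac12|N_J(v)\cap X|+O(\xi D)$, and likewise for $Y_i$ and $Y$.*

*(b) Both graphs $J[X_i,Y_i]$ are $\Omega(\gamma D)$-expanders.*

*(c) $J[A,B]$ has an $r$-regular spanning subgraph with $r=D/2-O(\xi D/\gamma)=(\frac12-o(1))D$.*

*Proof.* Take $\sigma$ from Lemma 6, and take the splitting with $A=\sigma^{-1}(1)$. Then $|A|=|B|$, and Lemma 6(a) gives (a). In particular, all degrees in $J[X,Y_i]$ and $J[X_i,Y_i]$ are $\Theta(D)$.

For (b), summing the third estimate of Lemma 6(a) over $v\in S$ gives
$$\sum_w\sigma(w)\rho_S(w)\rho(w)=O(\xi D^2|S|)\qquad(S\subseteq V). \tag{4}$$
On $Y$, the indicator of $Y_i$ is one of the functions $(1\pm\sigma)/2$. So, for $S\subseteq X$, (4) and Lemma 6(b) give
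$$\Phi_{J[X,Y_i]}(S)=\sum_{w\in Y_i}\rho_S(w)\big(\rho(w)-\rho_S(w)\big)=\tfrac12\Phi_{J^\circ}(S)+O(\xi D^2|S|).$$
Since $\xi=o(\gamma)$, Lemma 7 with $P=X$ shows that $J[X,Y_i]$ is an $\Omega(\gamma D)$-expander.

Next let $S\subseteq Y_i$. We have $\rho_{Y_i}(w)=\rho(w)/2+O(\xi D)$ for $w\in X$, and $\sum_w\rho_S(w)\le2D|S|$. The same estimates therefore give
$$\Phi_{J[X_i,Y_i]}(S)=\sum_{w\in X_i}\rho_S(w)\big(\rho_{Y_i}(w)-\rho_S(w)\big)=\tfrac12\Phi_{J[X,Y_i]}(S)+O(\xi D^2|S|).$$
Lemma 7 with $P=Y_i$ proves (b).

For (c), put $J'=J[A,B]$. Its degrees are $D/2+O(\xi D)$. By Lemma 6(c), it has $e_J(X)/2+O(\xi(m+D))$ $X$-links, and similarly for $Y$. If $m'$ is its total number of links, it follows that $m+D=O(m'+D)$ and
$$\beta:=b(J')-D\delta/2=O(\xi(m'+D)).$$
Give every core edge of $J'$ weight 1, and weight the links as follows.

* If $m'\ge D/4$, give $X$-links weight $1-\beta/m'$ and $Y$-links weight $1+\beta/m'$. Both weights are $1+O(\xi)$.
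* If $m'<D/4$, then $|D\delta/2|\le D/4+o(D)$, so the integer $\delta$ is zero. Thus $b(J')=\beta=O(\xi D)$. Give weight 0 to $|\beta|$ links of the more numerous kind, and weight 1 to all other links.

In either case the weighting $x$ satisfies $b(x)=D\delta/2$ and $x(v)=D/2+O(\xi D)$. Lemma 5 gives a weighting with total exactly $D/2$ at every vertex and with all weights in $[0,1+\zeta]$, where $0\le\zeta=O(\xi/\gamma)=o(1)$.

Put $r=\lfloor D/(2+2\zeta)\rfloor$ and multiply all weights by $2r/D$. They now lie in $[0,1]$ and sum to $r$ at each vertex. The incidence matrix of a bipartite graph is totally unimodular, so $J'$ has an $r$-regular spanning subgraph. ∎

## 4. Absorbing a sparse regular graph

**Lemma 9 (absorption).** *Fix a splitting. Let $H$ and $F$ be edge-disjoint regular spanning subgraphs of $G$ with the following properties.*

1. *$H$ has degree $r=\Theta(d)$, and all its edges join $A$ to $B$. Both graphs $H[U_i]$ are $\Omega(\gamma d)$-expanders. Each vertex lies in at most $0.6r$ links of $H$.*
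2. *$F$ has degree at most $t$. It contains a matching $Z$ consisting of $\lceil d^{0.9}\rceil$ connectors inside $A$ and equally many inside $B$.*

*Then $H\cup F$ has a 1-factorization.*

*Proof.* Exchanging $X_i$ with $Y_i$ for both $i$ if necessary, assume $\delta\ge0$. Define the real number $\ell$ so that $H$ has $\ell r$ $X$-links. By (1), it has $(\ell-\delta)r$ $Y$-links, so $\delta\le\ell$. Let $\lambda(v)$ be the number of links of $H$ at $v$. Then $\sum_v\lambda(v)\le4\ell r$.

The *charge* of an edge set is its number of edges inside $A$ minus its number of edges inside $B$. Since $H$ is regular, $|A|=|B|$. Hence $F$ has charge zero. Also $0\le b(F)\le t\delta$.

We distinguish three cases:
$$\text{(I) }\ \ell\ge1/\varepsilon;\qquad\text{(II) }\ \ell<1/\varepsilon,\ \delta=0;\qquad\text{(III) }\ \ell<1/\varepsilon,\ \delta\ge1.$$

In cases I and II, put $E_0=\emptyset$. In case III, call $v$ *heavy* if $\lambda(v)>r/1000$. There are at most $4000\ell$ heavy vertices. Put into $E_0$ all edges of $F$ that meet a heavy vertex. At this point $|b(F\setminus E_0)|=O(t/\varepsilon)$. Add that many further edges of $F$, all inside $X$ or all inside $Y$, so that $b(F\setminus E_0)=0$.

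In all cases, $|E_0|=O(t/\varepsilon)$ and $0\le b(F\setminus E_0)\le t\delta$. In cases II and III, $b(F\setminus E_0)=0$.

**Step 1: small pieces.** We partition $E(F)$ into matchings of charge zero, of two kinds.

* An *exceptional piece* consists of one edge of $E_0$ and at most one connector outside $E_0$.
* An *ordinary piece* $P$ has at most six edges, none in $E_0$, and satisfies $0\le b(P)\le3$. In cases II and III, $b(P)=0$.

Set aside the edges of $Z\setminus E_0$ as *spares*. There are $(1-o(1))d^{0.9}$ spares of each charge $\pm1$, and each has $b=0$.

Among the other edges of $F\setminus E_0$, pair every edge inside $Y$ with its own edge inside $X$. Call these pairs, and the remaining single edges, *atoms*. Each atom is a matching with charge between $-2$ and $2$ and with $b\in\{0,1\}$. In cases II and III every atom has $b=0$. Each atom meets at most $4t$ atoms. Since $F$ and $Z$ have charge zero, the total charge of the atoms is $O(|E_0|)=O(t/\varepsilon)$.

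As long as possible, remove a set of one, two or three vertex-disjoint atoms of total charge zero, and declare its union an ordinary piece. When this stops, no atom of charge zero remains.

Suppose more than $20t$ atoms of each sign remained. Then some positive charge and some negative charge would each occur more than $10t$ times. We could greedily choose disjoint atoms with charges $(1,-1)$, $(2,-2)$, $(2,-1,-1)$ or $(-2,1,1)$, a contradiction. So one sign occurs at most $20t$ times. By the bound on the total charge, only $O(t/\varepsilon)$ atoms remain.

Complete each remaining atom to an ordinary piece using at most two unused spares disjoint from it. Complete each edge of $E_0$ to an exceptional piece using at most one such spare. There are enough spares, because they form a matching and $t/\varepsilon=o(d^{0.9})$. The unused spares now have total charge zero, so they can be paired into ordinary pieces.

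**Step 2: thin matchings.** Define the *cost* of a matching $M$ by
$$c(M)=b(M)+\frac1r\sum_{v\in V(M)}\lambda(v).$$
Ordinary pieces have cost in $[0,\omega]$, where $\omega=11$ in cases I and II, and $\omega=0.012$ in case III. Their total cost is at most $t\delta+4t\ell\le5t\ell$.

We use the following observation twice. List numbers from $[0,\omega]$, with sum $\Sigma$, in nonincreasing order. Cut the list into consecutive blocks of length $p$, the last possibly shorter. Then any selection of at most one number from each block has sum at most $\omega+\Sigma/p$. Indeed, each number outside the first block is at most the average of the preceding block.

Sort the ordinary pieces by cost and form blocks of length $t$. Greedily colour the pieces with $13t$ colours so that pieces sharing a vertex or a block get different colours. Each colour class forms a matching of cost at most $\omega+5\ell$.

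Within each class, sort again and form blocks of length $1/\varepsilon$. Independently for each block, label its pieces by a uniformly random injection into $\{1,\dots,1/\varepsilon\}$. The pieces of the class with a given label form a matching $M$ with
$$c(M)\le\omega+\varepsilon(\omega+5\ell)\le2\omega+5\varepsilon\ell .$$
For each vertex $v$, the number $|N_H(v)\cap V(M)|$ is a sum of independent variables in $[0,12]$, with mean at most $\varepsilon d$. By Chernoff's bound it exceeds $2\varepsilon d$ with probability $e^{-\Omega(\varepsilon d)}$. This event depends on at most $d$ blocks, and each block affects at most $12d/\varepsilon^2$ such events. By Lemma 4 we can avoid them all.

Include each exceptional piece as a matching of its own. We have now partitioned $E(F)$ into $q=O(t/\varepsilon)=O(\varepsilon d)$ matchings. Each such matching $M$ has charge zero, and every vertex has at most $2\varepsilon d$ $H$-neighbours in $V(M)$. Moreover:

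* In case I, $b(M)\ge0$ and $c(M)=O(\varepsilon\ell)$.
* In case II, $b(M)=0$.
* In case III, $b(M)\in\{-1,0,1\}$, and $V(M)\cap X$ contains at most $1+b(M)$ heavy vertices. The sum of $\lambda(v)$ over the non-heavy vertices of $V(M)$ is at most $(0.024+5\varepsilon\ell)r$.

For an exceptional piece, the bound on heavy vertices holds because its edge in $E_0$ has exactly $1+b(M)$ ends in $X$, while spares have no heavy ends.

**Step 3: extension.** We extend these matchings, one at a time, to edge-disjoint perfect matchings. Each extension adds only edges of $H$, and at most $3\ell$ of them are links.

Let $M$ be the next matching, and let $H'$ be the unused part of $H$. So far at most $q=O(\varepsilon d)$ edges of $H$ have been used at each vertex. At most $3\ell q=O(\varepsilon\ell r)$ links of $H$ have been used in total.

*Case I.* Put $W=V\setminus V(M)$ and $J=H'[W]$. Then
$$|W\cap A|=|W\cap B|,\qquad |W\cap X|-|W\cap Y|=2(\delta-b(M)).$$
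All degrees of $J$ are $r-O(\varepsilon d)$. Since $\varepsilon=o(\gamma)$, both graphs $J[W\cap U_i]$ are $\Omega(\gamma d)$-expanders.

As $b(M)\ge0$ and $c(M)=O(\varepsilon\ell)$, we have $b(M)=O(\varepsilon\ell)$, and $J$ contains all but $O(\varepsilon\ell r)$ links of $H$. Thus $J$ has $(1-o(1))\ell r$ $X$-links, and
$$b(J)=r(\delta-b(M))+O(\varepsilon\ell r).$$
We can therefore give the $X$-links a common weight $1+O(\varepsilon)$, and all other edges weight 1, so that the weighting $x$ satisfies $b(x)=r(\delta-b(M))$. Also $x(v)=r+O(\varepsilon d)$.

Apply Lemma 5 with $k=r$. It changes weights by $O(\varepsilon/\gamma)=o(1)$, so they stay positive. Dividing by $r$ gives a fractional perfect matching of $J$ with total weight at most $3\ell$ on links. Since $J$ is bipartite, this is a convex combination of perfect matchings. One of them has at most $3\ell$ links, and we add it to $M$.

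*Cases II and III.* We first find a matching $Q$ of exactly $\delta-b(M)$ $X$-links in $H'-V(M)$. In case II, take $Q=\emptyset$.

In case III we have $\ell\ge\delta\ge1$. The number of $X$-links of $H'$ avoiding the non-heavy vertices of $V(M)$ is at least
$$\ell r-0.024r-O(\varepsilon\ell r)\ge0.9\ell r .$$
These links form a bipartite graph of maximum degree at most $0.6r$. By König's theorem they contain a matching with at least $1.5\ell>\delta$ edges, and hence with at least $\delta+1$ edges. At most $1+b(M)$ of its edges meet heavy vertices of $V(M)$. So $Q$ exists.

In both cases $|Q|\le2\ell\le2/\varepsilon=O(\varepsilon d)$. Put $W=V\setminus V(M\cup Q)$, and let $J$ be the graph on $W$ formed by the core edges of $H'[W]$. Since $M\cup Q$ has charge zero and $b(M\cup Q)=\delta$, we have $|W\cap A|=|W\cap B|$ and $|W\cap X|=|W\cap Y|$. Again both graphs $J[W\cap U_i]$ are $\Omega(\gamma d)$-expanders, and
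$$\deg_J(v)=r-\lambda(v)-O(\varepsilon d)\ge0.3r .$$
Weight the edges of $J$ by
$$x(uv)=1+\frac{\lambda(u)}{\deg_J(u)}+\frac{\lambda(v)}{\deg_J(v)} .$$
Then $b(x)=0$. Using $\sum_u\lambda(u)\le4\ell r$ and $\ell=O(\varepsilon d)$, we get
$$x(v)=\deg_J(v)+\lambda(v)+\sum_{u\in N_J(v)}\frac{\lambda(u)}{\deg_J(u)}=r+O(\varepsilon d).$$
All weights are at least 1. As in case I, Lemma 5 gives a fractional perfect matching of $J$, and hence a perfect matching. Add this matching and $Q$ to $M$.

After all $q$ extensions, the unused edges of $H\cup F$ form a regular spanning subgraph of the bipartite graph $H$. König's theorem completes the 1-factorization. ∎

## 5. Proof of Theorem 1

Choose $(X,Y)$ to be a maximum cut of $G$. Moving every vertex of a set $S$ to the other side cannot enlarge the cut, so
$$\partial_{G[X,Y]}(S)\ge\tfrac12\partial_G(S)\qquad(S\subseteq V). \tag{5}$$
In particular, every vertex has at most $d/2$ neighbours on its own side.

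### Reserving edges

Put $p_i=(3/4)^i$ and $d_i=p_id$. Let $j$ be least with $2d_j\le t$. Then $j=O(L)$, and $d_i>t/2$ for $i<j$. Put $\mu=1+(e_G(X)+e_G(Y))/d$.

Give each edge of $G$ an independent random level in $\{0,\dots,j\}$, which is at least $i$ with probability $p_i$. Let $R_i$ be the spanning subgraph of edges of level at least $i$, and let $G_i$ be that of edges of level exactly $i$.

We claim that the levels can be chosen so that the following hold for every $i<j$, where $(K,p)$ is either $(G_i,p_i/4)$ or $(R_{i+1},p_{i+1})$.

* **(R1)** $|N_K(v)\cap X|=p|N_G(v)\cap X|+O(L\sqrt{d_i})$ for all $v$, and likewise for $Y$.
* **(R2)** $e_K(X)=p\,e_G(X)+O(\mu L\sqrt{d_i})$, and likewise for $Y$.
* **(R3)** $\partial_{G_i[X,Y]}(S)\ge\frac{p_i}8\,\partial_{G[X,Y]}(S)$ whenever $|S|\le n/2$.

Partition each of $E(G[X])$ and $E(G[Y])$ into at most $\mu$ groups of at most $d$ edges. For each group, and for each star counted in (R1), the number of its edges in $K$ is binomial with mean at most $d_i$. It deviates from its mean by more than $L\sqrt{d_i}$ with probability at most $2e^{-L^2/3}$. Avoiding these events gives (R1) and (R2).

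Both sides of (R3) are additive over the components of $S$ in $G[X,Y]$, so it suffices to treat connected $S$. The left side is binomial, with mean equal to twice the right side. By (5), this mean is at least $\gamma d_i|S|/8$. So (R3) fails with probability at most $\exp(-\gamma d_i|S|/64)\le d^{-20|S|}$. Give this event size $|S|$.

An event of size $s$ depends on at most $ds$ edges, and each edge affects $O(j(ed)^s)$ events of size $s$. Lemma 4 proves the claim. Fix such levels.

### Reducing the degree

We construct regular spanning subgraphs $G=K_0\supseteq K_1\supseteq\dots\supseteq K_j$, of degrees $k_i$, such that
$$R_i\subseteq K_i,\qquad d_i\le k_i\le2d_i, \tag{6}$$
and each $H_i=K_i\setminus K_{i+1}$ is regular and bipartite. Immediately after step $0$ we choose a matching $Z\subseteq G_0[X,Y]\setminus H_0$, as described below. It is kept in every $K_i$. During step $0$, read $Z$ as empty.

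Given $K_i$ with $i<j$, put
$$J=K_i\setminus(R_{i+1}\cup Z),\qquad D=k_i-d_{i+1}.$$
Then $G_i\subseteq J$ and $d_i/4\le D\le5d_i/4$. Also $t/8\le D\le d$. In the notation of Section 3, $L\sqrt{d_i}=\Theta(\xi D)$. We check the three hypotheses of Lemma 8, with constants independent of $i$.

1. By (R1), all degrees of $J$ are $D+O(\xi D)$.
2. By (R3) and (5), $J[X,Y]$ is a $(\gamma d_i/16)$-expander of minimum degree at least $d_i/16$.
3. We have $b(K_i)=k_i\delta$, $b(G)=d\delta$ and $b(Z)=0$. So (R2) gives $b(J)=D\delta+O(\xi\mu D)$. Applying (R2) to $G_i$ gives
$$m+D\ge\tfrac14d_i(\mu-1)-O(\xi\mu D)+\tfrac14d_i=\Omega(\mu D).$$
Hence $b(J)=D\delta+O(\xi(m+D))$.

Lemma 8 supplies a splitting, which depends on $i$, and a regular bipartite spanning subgraph $H_i\subseteq J$ of degree $(\frac12-o(1))D$. Put $K_{i+1}=K_i\setminus H_i$. It contains $R_{i+1}\cup Z$, and
$$d_{i+1}\le k_{i+1}=d_{i+1}+\big(\tfrac12+o(1)\big)D\le d_{i+1}+0.6\cdot\tfrac54d_i=2d_{i+1}.$$
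Thus (6) is maintained.

### The absorber and the matching $Z$

Consider the splitting from step $0$, where $J=G_0$ and $D=d/4$. The degree of $H_0$ is $r=(\frac18-o(1))d$.

By Lemma 8(a) and (c), $H_0$ omits only $O(L\sqrt d/\gamma)=O(d^{3/4})=o(\gamma d)$ edges of $G_0[A,B]$ at each vertex. By Lemma 8(b), both graphs $H_0[U_i]$ are therefore $\Omega(\gamma d)$-expanders.

By (5), (R1) and Lemma 8(a), every vertex lies in at most $d/16+o(d)\le0.6r$ links of $G_0$, and in at least $d/16-o(d)$ connectors of $G_0$. So we can greedily choose a matching $Z\subseteq G_0$ with $\lceil d^{0.9}\rceil$ connectors inside each of $A$ and $B$. It is disjoint from $H_0$, whose edges all join $A$ to $B$.

### Conclusion

The graph $F=K_j$ is regular of degree at most $2d_j\le t$ and contains $Z$. By Lemma 9, applied with the splitting from step $0$, the graph $H_0\cup F$ has a 1-factorization. So do $H_1,\dots,H_{j-1}$, by König's theorem. These graphs partition $E(G)$, so $G$ is class 1. ∎

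## 6. Proof of Theorem 3

Let $G$ be a connected $d$-regular graph of order $n$ and diameter $\Delta$ that is distance-regular or edge-transitive. We recall the standard routing argument showing that $G$ is a $\frac d{2\Delta}$-expander.

For each ordered pair of distinct vertices, send one unit from the first to the second, divided equally among the shortest paths. Every edge receives the same total load. This is clear if $G$ is edge-transitive.

Suppose instead that $G$ is distance-regular, with intersection numbers $b_i,c_i$. Each directed shortest path of length $s$ carries $1/(c_1\cdots c_s)$. A shortest path of length $i$ extends at a specified end to one of length $i+1$ in exactly $b_i$ ways. So a given directed edge occupies a given position in exactly $b_1\cdots b_{s-1}$ directed shortest paths of length $s$. Again the load does not depend on the edge.

The total load is at most $n^2\Delta$, so each of the $nd/2$ edges has load at most $2n\Delta/d$. If $|S|\le n/2$, then at least $2|S|(n-|S|)\ge n|S|$ units cross between $S$ and its complement. Hence
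$$\partial_G(S)\ge\frac d{2\Delta}|S| .$$
If $\Delta\le d^{1/4}/(2\log d)$, then $G$ is a $(d^{3/4}\log d)$-expander, and Theorem 1 gives the general statement.

Finally, a connected strongly regular graph is distance-regular of diameter 2, and it satisfies $n\le d^2+1$. For sufficiently large $n$ we therefore have $d\ge d^*$ and $2\le d^{1/4}/(2\log d)$. If $n$ is even, the graph is class 1. ∎
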